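\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{nota}[lemma]{Notation}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{prob}[lemma]{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\sg}{\sigma}
\newcommand{\tht}{\theta}

\title{Commutation of Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two words commute exactly when they are powers of a common word, and the same is true of prefix codes.
Ratoandromanana conjectured in 1989 that this description extends to all codes.
In this paper, we disprove the conjecture. We exhibit two finite binary codes that commute but have no common root,
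and finite binary codes with any prescribed positive number of primitive roots.
We also determine the exact extent of the failure: the codes that commute with a given code form, with an identity adjoined,
a monoid isomorphic to a numerical semigroup, and every numerical semigroup arises in this way from a finite binary code.
\end{abstract}

\section{Introduction}\label{sint}

Let $A$ be a finite alphabet. Every nonempty word over $A$ is a power of a unique primitive word, and two nonempty words commute
if and only if they are powers of the same primitive word \cite{Lo83}. Bergman \cite{Be69} proved an analogue for
noncommutative polynomials over a field. It is natural to ask for a similar description of the solutions of
\begin{equation}\label{ecom}
XZ=ZX
\end{equation}
in the monoid of languages over $A$. If $X=L^k$ for some $k\geq1$, then $L$ is called a \emph{root} of $X$, and $X$ is
\emph{primitive} if it has no root other than itself. Every union of powers of a root of $X$ is a solution of (\ref{ecom}).
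When $X$ consists of two or three nonempty words that are not all powers of one word, there are no other solutions \cite{CKO02,KLP05b}.
For an arbitrary finite $X$, the situation is very different. Answering a question of Conway \cite{Co71}, Kunc \cite{Ku07}
showed that the largest solution need not even be recursively enumerable.

Between these extremes lie the \emph{codes}, that is, the nonempty sets $X$ of nonempty words such that every word of $X^*$ is a product
of elements of $X$ in only one way \cite{BPR10}. Ratoandromanana \cite{Ra89} proved that a prefix code has a unique primitive root,
and that the languages commuting with the code are the unions of powers of this root. She conjectured that the same is true of every code.
The conjecture has the following three forms (see \cite{Ra89,KLP05a}).
\begin{itemize}
\item[(C1)] Any two commuting codes have a common root.
\item[(C2)] Every code has exactly one primitive root.
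\item[(C3)] Every code $X$ has a root $L$ such that each language commuting with $X$ is a union of powers of $L$.
\end{itemize}
It is known that commuting codes have a common \emph{power} \cite{Ra89}. Karhum\"aki, Latteux, and Petre \cite{KLP05a}
proved that the largest solution of (\ref{ecom}) is rational if $X$ is a rational code, and finitely generated if $X$ is a finite code.
(See \cite{CKM01,Sa09} for related work.) As far as we know, (C1)--(C3) have remained open, even for finite codes.

Our purpose is to show that (C1)--(C3) are false, and to find the statement that replaces them.
Recall that a \emph{numerical semigroup} is a submonoid of $\N=\{0,1,2,\ldots\}$ with finite complement.
To every code $X$ we attach a numerical semigroup $S(X)$, whose positive elements index the codes that commute with $X$.
The conjecture amounts to saying that $S(X)$ is always $\N$. We prove that $S(X)$ can be \emph{any} numerical semigroup,
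already for finite codes over two letters.

Equation (\ref{ecom}) is a special case of the conjugacy equation $ag=gb$, which was studied by
Ara\'ujo, Konieczny, and Malheiro \cite{AKM14}. For transformation semigroups, they translate the equation into a statement about digraphs,
split the digraphs into connected components, and compare the components by means of ranks and of homomorphisms
that are restricted at terminal vertices. We borrow the splitting into components in Section~\ref{sdig}: the solutions of (\ref{ecom}) turn out to be
the unions of connected components of a digraph of transformations, and one integer classifies the components.
In Section~\ref{spre}, we build a polynomial whose $n$th power fails to be a code precisely when a chain of length $n$ admits
a homomorphism, restricted at its two ends, into a fixed chain.

In Section~\ref{scen} we collect the cancellation properties of the centralizer of a code. In Section~\ref{sdig} we study the digraph of a code
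and define $S(X)$ (Theorem~\ref{tstr}). These two sections are close in content to parts of \cite{Ra89,KLP05a}; we include full proofs since we need the results
in this particular form. The main results come after them. Section~\ref{sroot} contains the counterexample to (C1)--(C3) (Theorem~\ref{tex}).
In Section~\ref{slink} we introduce linked pairs of languages, which are used in Section~\ref{spre} to realize
every numerical semigroup (Theorem~\ref{tall}). Some questions are listed in Section~\ref{spro}.
The only outside result used in the proofs is the description of commuting words quoted above.

\section{The Centralizer of a Code}\label{scen}

We denote the empty word by $1$, the length of a word $u$ by $|u|$, and the infinite word $uuu\cdots$ by $u^\omega$.
A product $LL'$ of languages is \emph{unambiguous} if each of its words has just one factorization $uv$ with $u\in L$ and $v\in L'$.
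Throughout this section and the next, $X\subseteq A^+$ is a code, finite or infinite.

\begin{defi}\label{dcen}
The \emph{centralizer} of $X$ is the union $C$ of all languages that commute with $X$.
\end{defi}

Unions and products of languages commuting with $X$ also commute with $X$. Hence $XC=CX$, and $C$ is a monoid containing $X^*$.
The first lemma is known \cite{DLLS94}.

\begin{lemma}\label{lper}
Let $u\in X^+$ and suppose that $u^\omega=y_1y_2y_3\cdots$, where each $y_i\in X$. Then $u=y_1\cdots y_r$ for some $r$.
\end{lemma}
\begin{proof}
There are $i<j$ such that the lengths of $y_1\cdots y_i$ and $y_1\cdots y_j$ are congruent modulo $|u|$.
Both words are prefixes of $u^\omega$, so $y_1\cdots y_j=u^ky_1\cdots y_i$ for some $k\geq1$.
Since $X$ is a code, the sequence $y_1,\ldots,y_j$ begins with the factorization of $u$.
\end{proof}

\begin{lemma}\label{lcan}
Let $c\in C$. Then:
\begin{itemize}
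\item[\rm(1)] if $vc\in X^*$ or $cv\in X^*$ for some $v\in X^*$, then $c\in X^*$;
\item[\rm(2)] there is $w\in C$ such that $cw\in X^*$;
\item[\rm(3)] the products $XC$ and $CX$ are unambiguous.
\end{itemize}
\end{lemma}
\begin{proof}
Reversing all words turns $X$ into a code whose centralizer is the reversal of $C$. Thus in (1) and (3) it suffices to prove the first alternative.

Let $u=vc\in X^*$, where we may assume that $u\ne1$. Write $u^\omega=x_1x_2\cdots$ with $x_i\in X$.
Put $c_0=c$. Since $CX=XC$, we can choose, one after another, $y_i\in X$ and $c_i\in C$ with $c_{i-1}x_i=y_ic_i$.
Then $cu^\omega=y_1y_2\cdots$, and so $u^\omega=vy_1y_2\cdots$. As $v\in X^*$ and $|v|\leq|u|$,
Lemma~\ref{lper} gives $u=vy_1\cdots y_r$ for some $r\geq0$. Hence $c\in X^*$, which proves (1).

To prove (2), let $x\in X$ and $u=cx$. Then $Cu\subseteq CX=XC$. Starting from $c_0=1$, choose $y_i\in X$ and $c_i\in C$ with
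$c_{i-1}u=y_ic_i$. Then $u^\omega=y_1y_2\cdots$. As in the proof of Lemma~\ref{lper}, we have $y_1\cdots y_j=u^ky_1\cdots y_i$
for some $i<j$ and $k\geq1$. Since $u^k\in C$, it follows from (1) that $u^k\in X^*$. We can therefore take $w=xu^{k-1}$.

Finally, let $xz=x'z'$, where $x,x'\in X$ and $z,z'\in C$. By (2), $zw\in X^*$ for some $w\in C$.
Then $x'z'w\in X^*$, so $z'w\in X^*$ by (1). Since $X$ is a code, $x(zw)=x'(z'w)$ implies $x=x'$, and hence $z=z'$.
\end{proof}

\section{Connected Components of the Digraph of a Code}\label{sdig}

By Lemma~\ref{lcan}(3), each element of $X$ determines a transformation of $C$, which we write on the right.

\begin{defi}\label{ddig}
For $x\in X$ and $z\in C$, let $z\al_x$ be the unique word of $C$ such that $xz\in(z\al_x)X$.
The \emph{digraph of $X$}, denoted $\Gamma(X)$, has vertex set $C$ and arcs $z\to z\al_x$, where $z\in C$ and $x\in X$.
By a \emph{component} we mean the vertex set of a connected component of the underlying undirected graph.
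The component containing $z$ is denoted by $[z]$.
\end{defi}

\begin{prop}\label{pcomp}
For $Z\subseteq C$, the following are equivalent:
\begin{itemize}
\item[\rm(1)] $XZ=ZX$;
\item[\rm(2)] $Z$ is a union of components;
\item[\rm(3)] $Z\al_x\subseteq Z$ for every $x\in X$.
\end{itemize}
\end{prop}
\begin{proof}
Suppose that (1) holds, and let $z\to z'$ be an arc, say $xz=z'x'$. If $z\in Z$, then $z'x'\in ZX$, and so $z'\in Z$ because $CX$ is unambiguous.
In the same way, $z'\in Z$ implies $z\in Z$. Thus (1) implies (2), and it is clear that (2) implies (3).

Suppose that (3) holds. Then $XZ\subseteq ZX$. Both products are unambiguous, so each of them contains exactly
$\sum_{i=0}^n|X\cap A^i|\cdot|Z\cap A^{n-i}|$ words of length $n$. Hence $XZ=ZX$.
\end{proof}

Fix a linear order on $A$, and order words first by length and then lexicographically. This is a well-order compatible with concatenation,
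so $\min(LL')=(\min L)(\min L')$ for all nonempty languages $L$ and $L'$. Write $\min X=p^m$, where $p$ is a primitive word.
If $Z\ne\emptyset$ commutes with $X$, then $\min Z$ commutes with $p^m$, and so $\min Z\in p^*$. This applies to every component.

\begin{defi}\label{drank}
The \emph{rank} of $z\in C$, and of the component $[z]$, is the integer $\rho(z)\geq0$ such that $\min[z]=p^{\rho(z)}$.
\end{defi}

Different components have different ranks, since they are disjoint.

\begin{lemma}\label{lsup}
For all $n\geq0$ and $z,z'\in C$:
\begin{itemize}
\item[\rm(1)] $X^n$ is a component of rank $nm$;
\item[\rm(2)] $\rho(zz')\geq\rho(z)+\rho(z')$.
\end{itemize}
\end{lemma}
\begin{proof}
By Proposition~\ref{pcomp}, $X^n$ is a union of components. For $n\geq1$, we have $(x_1\cdots x_n)\al_x=xx_1\cdots x_{n-1}$,
so any word of $X^n$ can be reached from any other along $n$ arcs. This proves (1). The language $[z][z']$ commutes with $X$ and contains $zz'$.
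Hence it contains $[zz']$, and (2) follows by comparing least words.
\end{proof}

\begin{lemma}\label{linv}
For every $z\in C$, there are $w\in C$ and $n\geq0$ such that $zw\in X^n$ and $\rho(z)+\rho(w)=nm$.
\end{lemma}
\begin{proof}
Let $D$ be the set of all $z\in C$ with this property. Let $z\in D$, with corresponding $w$ and $n$, and let $x\in X$.
Write $xz=z'x'$ and $x'w=w'x''$, where $z'=z\al_x$, $w'=w\al_{x'}$, and $x',x''\in X$. Then $z'w'x''=xzw\in X^{n+1}$.
By Lemma~\ref{lcan}(1), $z'w'\in X^*$, and so $z'w'\in X^n$. Since $\rho(z')=\rho(z)$ and $\rho(w')=\rho(w)$, we obtain $z'\in D$.
By Proposition~\ref{pcomp}, $D$ is a union of components.

It remains to check that $D$ contains the least word $z=p^j$ of each component. Let $w=z^{m-1}$. Then $zw=(p^m)^j\in X^j$.
We have $\rho(w)\geq(m-1)j$ by Lemma~\ref{lsup}(2), and $\rho(w)\leq(m-1)j$ because $w\in[w]$. Hence $\rho(z)+\rho(w)=jm$, and so $z\in D$.
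\end{proof}

\begin{prop}\label{padd}
For all $z_1,z_2\in C$, we have $\rho(z_1z_2)=\rho(z_1)+\rho(z_2)$.
\end{prop}
\begin{proof}
By Lemma~\ref{linv}, there are $w_2$ and $n_2$ with $z_2w_2\in X^{n_2}$ and $\rho(z_2)+\rho(w_2)=n_2m$.
Since $[z_1]$ commutes with $X$, we can write $z_1z_2w_2=vz_1'$, where $v\in X^{n_2}$ and $z_1'\in[z_1]$.
Applying the lemma to $z_1'$, we find $w_1$ and $n_1$ with $z_1'w_1\in X^{n_1}$ and $\rho(z_1)+\rho(w_1)=n_1m$.
Then $z_1z_2w_2w_1\in X^{n_1+n_2}$, and so, by Lemma~\ref{lsup},
\[
\rho(z_1z_2)+\rho(w_2)+\rho(w_1)\leq(n_1+n_2)m=\rho(z_1)+\rho(z_2)+\rho(w_1)+\rho(w_2).
\]
Thus $\rho(z_1z_2)\leq\rho(z_1)+\rho(z_2)$. The opposite inequality is Lemma~\ref{lsup}(2).
\end{proof}

It follows that $\rho(C)$ is a nonzero submonoid of $\N$. Dividing it by the greatest common divisor $g$ of its elements, we obtain a numerical semigroup.

\begin{defi}\label{dsx}
We denote the numerical semigroup $\rho(C)/g$ by $S(X)$. For $n\in S(X)$, we denote by $X_n$ the component of rank $ng$.
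In particular, $X_0=\{1\}$ and $X=X_{m/g}$.
\end{defi}

\begin{theorem}\label{tstr}
Let $X$ be a code. Then:
\begin{itemize}
\item[\rm(1)] the languages commuting with $X$ are the unions $\bigcup_{n\in I}X_n$, where $I\subseteq S(X)$;
\item[\rm(2)] $X_iX_j=X_{i+j}$ for all $i,j\in S(X)$, and this product is unambiguous;
\item[\rm(3)] the codes commuting with $X$ are the languages $X_n$, where $0\ne n\in S(X)$.
\end{itemize}
Consequently, the codes commuting with $X$, together with $\{1\}$, form a monoid isomorphic to $S(X)$.
\end{theorem}
\begin{proof}
Statement (1) is Proposition~\ref{pcomp}. By Proposition~\ref{padd}, $X_iX_j\subseteq X_{i+j}$. Equality holds since $X_iX_j$ is a nonempty union of components.
Suppose that $z_1z_2=z_1'z_2'$, where $z_1,z_1'\in X_i$ and $z_2,z_2'\in X_j$. Let $e=m/g$ and select $w\in X_{(e-1)i}$.
Then $wz_1,wz_1'\in X_{ei}=X^i$. Repeated use of Lemma~\ref{lcan}(3) gives $wz_1=wz_1'$. We have proved (2).

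Let $n>0$. Two factorizations of a word over $X_n$ have the same number of factors by Proposition~\ref{padd},
and then they coincide by (2). Hence $X_n$ is a code. On the other hand, a code does not contain $1$, and it cannot contain both $X_i$ and $X_j$ with $0<i<j$,
since $X_i^j=X_j^i$. Thus (3) follows from (1).
\end{proof}

\begin{cor}\label{croot}
Let $X$ be a code and let $0\ne n\in S(X)$. The roots of $X_n$ are the codes $X_i$ such that $i\in S(X)$ and $i$ divides $n$.
Such a root is primitive if and only if no proper divisor of $i$ belongs to $S(X)$.
\end{cor}
\begin{proof}
If $n=ki$ with $i\in S(X)$, then $X_n=X_i^k$. Conversely, let $L^k=X_n$. By Theorem~\ref{tstr} applied to the code $X_n$,
any two languages that commute with $X_n$ commute with each other. Hence $L$ commutes with $X$, so $L=\bigcup_{i\in I}X_i$ for some $I\subseteq S(X)$.
Then $X_{ki}\subseteq X_n$ for every $i\in I$, which forces $I=\{n/k\}$. The second statement follows from the first, applied to $i$.
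\end{proof}

Thus the primitive roots of $X_n$ are indexed by the standard antichain, in the sense of \cite{AKM14}, of the set of divisors of $n$ that lie in $S(X)$.

\section{Commuting Codes without a Common Root}\label{sroot}

We will obtain codes as powers of a polynomial that has negative coefficients.

\begin{nota}\label{nser}
We work with formal series in noncommuting variables with integer coefficients. The coefficient of a word $w$ in $F$ is written $F(w)$,
and $F\leq G$ means that $F(w)\leq G(w)$ for every $w$. A series is \emph{Boolean} if all its coefficients are $0$ or $1$.
We identify a Boolean series with its support. Products of polynomials in this and the following sections are products of series;
for two languages, this product is Boolean exactly when the product of the languages is unambiguous, and then the two products agree.

For $F\ne0$, we write $\min F$ for the least word of the support of $F$, and call $F(\min F)$ the \emph{leading coefficient}.
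Both least words and leading coefficients are multiplicative.
\end{nota}

\begin{lemma}\label{luni}
Let $F$ and $G$ be series with leading coefficient $1$. If $F^k=G^k$ for some $k\geq1$, then $F=G$.
\end{lemma}
\begin{proof}
Suppose that $D=F-G$ is not zero, and let $t$ be its leading coefficient. Every summand of
\[
F^k-G^k=\sum_{i=0}^{k-1}F^iDG^{k-1-i}
\]
has leading coefficient $t$. Hence the least word that occurs in any summand has, in the sum, a coefficient that is a positive multiple of $t$.
This contradicts $F^k=G^k$.
\end{proof}

\begin{prop}\label{ppol}
Let $S$ be a numerical semigroup and let $R\ne0$ be a polynomial such that:
\begin{itemize}
\item[\rm(a)] $R^n$ is Boolean if and only if $n\in S$;
\item[\rm(b)] the supports of $R^0,R^1,R^2,\ldots$ are pairwise disjoint;
\item[\rm(c)] $\min R$ is a primitive word.
\end{itemize}
Let $0\ne m\in S$. Then $X=R^m$ is a finite code, $S(X)=S$, and $X_n=R^n$ for all $n\in S$.
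\end{prop}
\begin{proof}
Let $p=\min R$. All sufficiently high powers of $R$ are Boolean, so $R$ has leading coefficient $1$.
For $0\ne n\in S$, the powers of $R^n$ are Boolean and have disjoint supports, which means that $R^n$ is a code.
These codes commute with one another.

Let $Y$ be any code commuting with $X$. Since $\min X=p^m$, we have $\min Y=p^n$ for some $n\geq1$.
By Theorem~\ref{tstr}, $Y^r=X^s$ for some $r,s\geq1$. This is also an equality of series, because $X$ and $Y$ are codes.
Comparing least words gives $nr=ms$, and so $Y^r=(R^n)^r$. By Lemma~\ref{luni}, $Y=R^n$, and hence $n\in S$.
By Theorem~\ref{tstr}(3), the components of $\Gamma(X)$ are therefore the languages $R^n$ with $n\in S$. Since $R^n$ has rank $n$, the result follows.
\end{proof}

For the rest of the paper, $a$ and $b$ are letters, and
\[
\sg=1+a,\qquad \tht=1+a^4.
\]
We can now give the counterexample. Let
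\begin{equation}\label{eR}
M=ba+a^4b-a^4ba+a^4ba^2+a^8ba\qquad\mbox{and}\qquad R=\sg M\tht.
\end{equation}

\begin{theorem}\label{tex}
Let $R$ be defined by {\rm(\ref{eR})}. Then $X=R^2$ and $Y=R^3$ are finite codes over $\{a,b\}$, with $144$ and $1728$ words, respectively.
They commute and have no common root, and $S(X)=\N\setminus\{1\}$. Statements {\rm(C1)}, {\rm(C2)}, and {\rm(C3)} are all false.
\end{theorem}
\begin{proof}
Using $(1-t+t^2)(1+t)=1+t^3$ for $t=a$ and for $t=a^4$, we obtain
\begin{align*}
M\sg&=a^4b(1+a^3)+(1+a^8)b(a+a^2),\\
\tht M&=(1+a^{12})ba+(a^4+a^8)b(1+a^2),\\
\tht M\sg&=(1+a^{12})b(a+a^2)+(a^4+a^8)b(1+a+a^2+a^3).
\end{align*}
These polynomials are Boolean, with $6$, $6$, and $12$ words. All their words, and all words of $M$, have the form $a^{4i}ba^j$ with $0\leq j\leq3$.
Since $\sg\tht=\tht\sg$, for every $n\geq2$ we have
\begin{equation}\label{eRn}
R^n=\sg\,(M\sg)\,(\tht M\sg)^{n-2}\,(\tht M)\,\tht.
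\end{equation}
Multiply out the right-hand side. In each resulting word, every run of $a$'s (before, between, or after the $b$'s) is formed as $a^ja^{4i}$ with $0\leq j\leq3$,
where $a^j$ comes from one factor and $a^{4i}$ from the next. The length of the run determines $i$ and $j$, so no word is obtained twice.
Hence $R^n$ is Boolean for $n\geq2$. The same argument applied to $\sg M\tht$ shows that $R(a^4ba)=-1$.

Every word in the support of $R^n$ contains $b$ exactly $n$ times, and $\min R=ba$. Thus Proposition~\ref{ppol} applies with $S=\N\setminus\{1\}$.
It shows that $X$ and $Y$ are commuting codes and $S(X)=S$. Their sizes are read off from (\ref{eRn}).
By Corollary~\ref{croot}, $X$ and $Y$ are primitive, so (C1) fails. Both are roots of the code $R^6$, so (C2) fails.
Finally, the only root of $X$ is $X$, and $Y$ is not a union of powers of $X$, so (C3) fails.
\end{proof}

\begin{cor}\label{cmany}
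For every $k\geq1$, there is a finite code over $\{a,b\}$ with exactly $k$ primitive roots.
\end{cor}
\begin{proof}
Let $n$ be a product of $k$ distinct primes. By Theorem~\ref{tex} and Corollary~\ref{croot},
the primitive roots of $R^n$ are the codes $R^q$, where $q$ is a prime divisor of $n$.
\end{proof}

\begin{rem}\label{rdir}
The failure of (C1) can be checked without Sections~\ref{scen} and~\ref{sdig}. If $L$ were a common root of $X$ and $Y$, then counting $b$'s would show that
$X$ is the square of the language $L$. This square is unambiguous: if $uv=u'v'$ with $u,v,u',v'\in L$, then $(uu)(vu)=(uu')(v'u)$, and so $u=u'$ because $X$ is a code.
Hence $L^2=R^2$ as series, and Lemma~\ref{luni} gives $L=R$. This is impossible, since $R(a^4ba)=-1$.
\end{rem}

\begin{rem}\label{rconj}
The example can be described in terms of conjugation. Recall that elements $uv$ and $vu$ of a semigroup are said to be primarily conjugate, written $uv\sim_pvu$ (see \cite{AKM14}).
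In the multiplicative semigroup of polynomials,
\[
R=\sg(M\tht)\ \sim_p\ (M\tht)\sg=(M\sg)\tht\ \sim_p\ \tht M\sg,
\]
and $\tht M\sg$ is a code. By (\ref{eRn}), passing from this code to its conjugate $R$ affects only the first and the last factor of a power.
Either change alone leaves a Boolean factor. A negative coefficient appears only when the first and the last factor are the same.
\end{rem}

\section{Linked Pairs of Languages}\label{slink}

To obtain other numerical semigroups, we need a way of passing a negative sign from one factor of $R^n$ to the next, for a controlled number of steps.

\begin{defi}\label{dlink}
Let $P,Q,U,V$ be Boolean polynomials. We say that $(P,Q)$ is \emph{compatible} with $(U,V)$ if the four products $PU$, $PV$, $QU$, $QV$ are Boolean and
\[
QV\leq PV\leq PU,\qquad QV\leq QU\leq PU.
\]
If, in addition, some word belongs to both $PV$ and $QU$ but not to $QV$, we say that $(P,Q)$ is \emph{linked} to $(U,V)$.
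\end{defi}

Note that we do not require $Q\leq P$ or $V\leq U$. Fix a numerical semigroup $S\ne\N$, and let $f$ be the largest integer not in $S$.
In this section, all indices range over $\{0,1,\ldots,f\}$.

\begin{defi}\label{dpairs}
Let $B=\{a,c,d,e_0,e_1,\ldots,e_f\}$ be an alphabet. For $k\notin S$, define
\begin{align*}
E_k&=e_k+\sum_{j\notin S,\ j\ne k}e_jc,\\
P_k&=(1+a^2)\tht+a\tht E_k\tht, & Q_k&=a\tht,\\
U_k&=\sg(1+c)+e_kc, & V_k&=\sg c.
\end{align*}
For $k\in S$, define
\begin{align*}
E_k&=e_k+\sum_{j\in S,\ j\ne k}de_j,\\
P_k&=(1+d)\tht+de_k, & Q_k&=d\tht,\\
U_k&=\sg(1+a^8)+\sg E_k\sg a^4, & V_k&=\sg a^4.
\end{align*}
\end{defi}

All these polynomials are Boolean, and
\begin{equation}\label{enest}
Q_k\leq P_k\ \Leftrightarrow\ k\in S,\qquad\qquad V_k\leq U_k\ \Leftrightarrow\ k\notin S.
\end{equation}
We will use the following facts about polynomials in $a$:
\begin{gather}
(1+a^2)\sg\tht(1+a^8)=1+a+\cdots+a^{15},\label{edig}\\
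a\sg\leq(1+a^2)\sg,\qquad a^4\tht\leq(1+a^8)\tht.\label{ecov}
\end{gather}
By (\ref{edig}), the product of any subset of $\{1+a^2,\,\sg,\,\tht,\,1+a^8\}$ is Boolean.

\begin{prop}\label{plink}
For all $k$ and $l$, the pair $(P_k,Q_k)$ is compatible with $(U_l,V_l)$. It is linked to $(U_l,V_l)$ if and only if $k=l$.
\end{prop}
\begin{proof}
Write $P,Q,U,V$ for $P_k,Q_k,U_l,V_l$. To prove compatibility, it suffices to show that $PU$ is Boolean and that the inequalities of Definition~\ref{dlink} hold.
We call $e_0,\ldots,e_f$ the $e$-letters. Note that a word of $E_k$ is determined by its $e$-letter. There are four cases.

\medskip
\noindent\textbf{Case 1.} $k\in S$ and $l\notin S$.

We have
\[
PU=(1+d)\tht\sg(1+c)+(1+d)\tht e_lc+de_k\sg(1+c)+de_ke_lc.
\]
Each summand is Boolean, and the summands are distinguished by the $e$-letters they contain. Hence $PU$ is Boolean.
The inequalities follow from $Q\leq P$ and $V\leq U$. A word of $PV\cap QU$ has only one factorization in $PU$, so its factors lie in $Q$ and in $V$.
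Thus the pairs are not linked.

\medskip
\noindent\textbf{Case 2.} $k\notin S$ and $l\in S$.

We have
\begin{align*}
PU&=(1+a^2)\tht\sg(1+a^8)+a\tht E_k\tht\sg(1+a^8)\\
&\qquad+(1+a^2)\tht\sg E_l\sg a^4+a\tht E_k\tht\sg E_l\sg a^4,\\
PV&=(1+a^2)\tht\sg a^4+a\tht E_k\tht\sg a^4,\\
QU&=a\tht\sg(1+a^8)+a\tht\sg E_l\sg a^4,\\
QV&=a\tht\sg a^4.
\end{align*}
No letter occurs in both $E_k$ and $E_l$. Hence the four summands of $PU$ have disjoint supports, and each is Boolean by (\ref{edig}).
The inequalities follow from (\ref{ecov}). A word of $PV\cap QU$ must be a power of $a$, say $a^{j+4i}$ with $0\leq j\leq3$.
Membership in $PV$ gives $i\in\{1,2\}$, and membership in $QU$ gives $j\in\{1,2\}$. So the word lies in $QV$, and the pairs are not linked.

\medskip
\noindent\textbf{Case 3.} $k\notin S$ and $l\notin S$.

We have
\begin{align*}
PU&=(1+a^2)\tht\sg(1+c)+(1+a^2)\tht e_lc+a\tht E_k\tht\sg(1+c)+a\tht E_k\tht e_lc,\\
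PV&=(1+a^2)\tht\sg c+a\tht E_k\tht\sg c,\\
QU&=a\tht\sg(1+c)+a\tht e_lc,\\
QV&=a\tht\sg c.
\end{align*}
Each summand of $PU$ is Boolean, and the words of the four summands contain $0$, $1$, $1$, and $2$ $e$-letters, respectively.
The initial run of $a$'s has length $0$, $2$, $4$, or $6$ in the second summand, and length $1$ or $5$ in the third. Hence $PU$ is Boolean.

By (\ref{ecov}), the only inequality that needs comment is $a\tht e_lc\leq PU$. If $l=k$, then $e_l\in E_k$; and if $l\ne k$, then $e_lc\in E_k$.
In either case, $a\tht e_lc\leq a\tht E_k\tht\sg(1+c)$, as required.

The words of $PV\cap QU$ without $e$-letters are exactly those of $QV$. The other words of $QU$ are those of $a\tht e_lc$.
If $l=k$, they belong to $PV$. If $l\ne k$, they do not, since every word of $PV$ containing $e_l$ contains $c$ twice.
Thus the pairs are linked if and only if $k=l$.

\medskip
\noindent\textbf{Case 4.} $k\in S$ and $l\in S$.

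This is the mirror image of Case 3. We have
\begin{align*}
PU&=(1+d)\tht\sg(1+a^8)+de_k\sg(1+a^8)+(1+d)\tht\sg E_l\sg a^4+de_k\sg E_l\sg a^4,\\
QU&=d\tht\sg(1+a^8)+d\tht\sg E_l\sg a^4,\\
PV&=(1+d)\tht\sg a^4+de_k\sg a^4,\\
QV&=d\tht\sg a^4.
\end{align*}
Again the summands of $PU$ are Boolean, with $0$, $1$, $1$, and $2$ $e$-letters in each word. The final run of $a$'s has length $0$, $1$, $8$, or $9$ in the second summand,
and length $4$ or $5$ in the third. Hence $PU$ is Boolean. Since $e_k\in E_l$ or $de_k\in E_l$, the polynomial $de_k\sg a^4$ is contained in the third summand.
The other inequalities follow from (\ref{ecov}). The words of $PV\cap QU$ without $e$-letters are those of $QV$.
The words of $de_k\sg a^4$ belong to $QU$ if $k=l$. They do not if $k\ne l$, since then every word of $QU$ containing $e_k$ contains $d$ twice.
This completes the proof.
\end{proof}

\begin{rem}\label{rone}
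Letters that do not commute with $a$ are essential here: compatible pairs of polynomials in $a$ alone are never linked.
Indeed, fix $q\in Q$ and $v\in V$. If $p_1v=qu_1$ and $p_2v=qu_2$, where $p_i\in P$ and $u_i\in U$, then $p_1u_2=p_2u_1$ by commutativity,
and so $p_1=p_2$ because $PU$ is Boolean. Hence $|PV\cap QU|\leq|Q|\cdot|V|=|QV|$.
\end{rem}

\section{Codes with a Prescribed Semigroup}\label{spre}

We keep the notation of Section~\ref{slink}. Let $b_1,\ldots,b_f$ be new letters, which we call \emph{markers}, and define
\begin{equation}\label{eRS}
R_S=\sum_{k=1}^f\bigl(V_{k-1}\,b_k\,P_k+(U_{k-1}-V_{k-1})\,b_k\,Q_k\bigr).
\end{equation}
Every word in the support of $R_S^n$ contains exactly $n$ markers. Think of $b_k$ as the arc $k-1\to k$ of the chain
\[
\Delta:\quad 0\to1\to\cdots\to f.
\]
By Proposition~\ref{plink}, the pair to the right of one marker is linked to the pair to the left of another exactly when the two arcs are consecutive.

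\begin{prop}\label{pchain}
Let $n\geq1$. Every coefficient of $R_S^n$ is $-1$, $0$, or $1$. The coefficient $-1$ occurs if and only if there is a digraph homomorphism
from the chain $0\to1\to\cdots\to n$ to $\Delta$ that maps the initial vertex into $S$ and the terminal vertex outside $S$.
\end{prop}
\begin{proof}
Consider a word $w=g_0b_{k_1}g_1\cdots b_{k_n}g_n$, where each $g_i\in B^*$. Define polynomials $W_0,\ldots,W_n$ over $B$ by $W_0=1$ and
\[
W_i(g)=R_S^i(g_0b_{k_1}g_1\cdots g_{i-1}b_{k_i}g)\qquad(g\in B^*,\ 1\leq i\leq n).
\]
Then $R_S^n(w)=W_n(g_n)$. Let $0\leq i<n$, and write $k=k_{i+1}$, $U=U_{k-1}$, and $V=V_{k-1}$. By (\ref{eRS}) and $R_S^{i+1}=R_S^iR_S$,
\[
W_{i+1}=tP_k+(s-t)Q_k,\qquad\mbox{where }s=(W_iU)(g_i)\mbox{ and }t=(W_iV)(g_i).
\]
If $(s,t)$ equals $(0,0)$, $(1,0)$, $(1,1)$, or $(0,1)$, then $W_{i+1}$ equals $0$, $Q_k$, $P_k$, or $P_k-Q_k$, respectively.
In the last case, we say that step $i+1$ is \emph{signed}. We show by induction on $i$ that $s,t\in\{0,1\}$, and we determine when a step is signed.

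Let $i=0$. Then $s=U(g_0)$ and $t=V(g_0)$ lie in $\{0,1\}$. Step $1$ is signed if and only if $g_0\in V\setminus U$.
By (\ref{enest}), such a word $g_0$ exists if and only if $k_1-1\in S$.

Let $i\geq1$, and write $P=P_{k_i}$ and $Q=Q_{k_i}$. By Proposition~\ref{plink}, $(P,Q)$ is compatible with $(U,V)$.
Suppose that step $i$ is not signed, so that $W_i\in\{0,P,Q\}$. Then $s,t\in\{0,1\}$ and $t\leq s$, so step $i+1$ is not signed either.
Suppose that step $i$ is signed, so that $W_i=P-Q$. Then
\[
s=(PU-QU)(g_i)\in\{0,1\}\qquad\mbox{and}\qquad t=(PV-QV)(g_i)\in\{0,1\}.
\]
Since $PV\leq PU$, we have $(s,t)=(0,1)$ if and only if $g_i$ belongs to $PV$ and $QU$ but not to $QV$.
By Proposition~\ref{plink}, such a word $g_i$ exists if and only if $k_i=k_{i+1}-1$. This completes the induction.

It follows that $W_n(g_n)\in\{-1,0,1\}$, and that $W_n(g_n)=-1$ if and only if all $n$ steps are signed and $g_n\in Q_{k_n}\setminus P_{k_n}$.
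By (\ref{enest}), such a word $g_n$ exists if and only if $k_n\notin S$. The words $g_0,\ldots,g_n$ can be chosen independently.
Hence $-1$ occurs if and only if there is a path $k_1-1\to k_1\to\cdots\to k_n$ in $\Delta$ with $k_1-1\in S$ and $k_n\notin S$.
\end{proof}

\begin{cor}\label{cbool}
The polynomial $R_S^n$ is Boolean if and only if $n\in S$.
\end{cor}
\begin{proof}
This is clear for $n=0$. For $n\geq1$, Proposition~\ref{pchain} says that $R_S^n$ fails to be Boolean if and only if there is $j\in S$ with $j+n\leq f$ and $j+n\notin S$.
If $n\in S$, there is no such $j$, since $S$ is closed under addition. If $n\notin S$, then $n\leq f$ and we can take $j=0$.
\end{proof}

We are ready to describe the monoids of commuting codes.

\begin{theorem}\label{tall}
Let $S$ be a numerical semigroup. Then there is a finite code $X$ over $\{a,b\}$ such that $S(X)=S$.
Consequently, for a monoid $T$, the following are equivalent:
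\begin{itemize}
\item[\rm(1)] $T$ is isomorphic to the monoid consisting of $\{1\}$ and the codes that commute with some code $X$;
\item[\rm(2)] the same holds with $X$ a finite code over two letters;
\item[\rm(3)] $T$ is isomorphic to a numerical semigroup.
\end{itemize}
\end{theorem}
\begin{proof}
If $S=\N$, apply Proposition~\ref{ppol} to $R=a$. Suppose that $S\ne\N$. List the letters of $B\cup\{b_1,\ldots,b_f\}$ as $t_1,\ldots,t_r$,
and let $h$ be the homomorphism into $\{a,b\}^*$ defined by $h(t_i)=ab^i$. Then $h$ is injective. Extend it linearly, and let $R=h(R_S)$.
Since $R^n=h(R_S^n)$, Corollary~\ref{cbool} gives condition (a) of Proposition~\ref{ppol}, and counting markers gives condition (b).

To verify (c), write $\min R=h(w)$, where $w$ is in the support of $R_S$, and suppose that $h(w)=u^k$ with $k\geq2$. Then $u$ begins with $a$,
so the boundary between consecutive copies of $u$ is a boundary between images of letters. Hence $u=h(u')$ for some word $u'$, and $w=(u')^k$.
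This is impossible because $w$ contains exactly one marker.

By Proposition~\ref{ppol}, for any $0\ne m\in S$, the language $X=R^m$ is a finite code with $S(X)=S$.
The equivalence of (1)--(3) now follows from Theorem~\ref{tstr}.
\end{proof}

\section{Problems}\label{spro}

Several questions about the semigroups $S(X)$ remain. The first concerns the size of a counterexample.

\begin{prob}
What is the least number of words in a code $X$ with $S(X)\ne\N$? By \cite{CKO02,KLP05b} and Theorem~\ref{tex}, it lies between $4$ and $144$.
\end{prob}

Our constructions make no attempt to produce maximal codes, for which a rich factorization theory is available \cite{BPR10}.

\begin{prob}
Is $S(X)=\N$ for every finite maximal code $X$? If not, which numerical semigroups occur?
\end{prob}

Remark~\ref{rone} suggests that the example of Section~\ref{sroot} may be extremal among polynomials of its shape.

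\begin{prob}
Let $R$ be a polynomial with support in $a^*ba^*$ such that $R^n$ is Boolean for all sufficiently large $n$. Must $R^n$ be Boolean for every $n\geq2$?
\end{prob}

Finally, Theorem~\ref{tall} shows that the complement of $S(X)$ can be arbitrarily large.

\begin{prob}
For a finite code $X$, find the best bound on the largest integer outside $S(X)$ in terms of the sum of the lengths of the words of $X$.
\end{prob}

\end{document}
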